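\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newenvironment{Proof}[1][Proof]{\par\noindent\underline{#1}: }{\hfill$\square$\par\medskip}

\title{Spectra of typical Banach space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scherer proved that a typical operator on a separable Hilbert space, in the sense of Baire category for the norm topology, has at least one point of continuous spectrum. We determine the whole continuous spectrum, and we do so on every separable infinite dimensional complex Banach space: for a typical operator it is the complement of the semi-Fredholm domain. We also determine the point spectra of a typical operator and of its adjoint. The same description holds for a typical compact perturbation of any given operator, and it can fail without separability. On Hilbert space it follows that the typical continuous spectrum is a perfect set of Hausdorff dimension one.
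\end{abstract}

\section{Introduction}

A property of the points of a complete metric space is \textit{typical} if it holds on a co-meager set, that is, on a set containing a dense $G_\delta$. Typical Hilbert space operators were investigated in five topologies by Eisner and M\'atrai \cite{EM}, and typical contractions on $\ell^p$ by Grivaux, Matheron and Menet \cite{GMM}. We consider the algebra $\B(X)$ of bounded operators on a complex Banach space $X$, always with the norm topology.

For a separable infinite dimensional Hilbert space, Scherer \cite{Sch} settled \cite[Problem 8.4]{EM} by showing that the point spectrum $\sigma_p(T)$ and the continuous spectrum $\sigma_c(T)$ of a typical operator are non-empty. The proof of the second statement combines the polar decomposition with the Banach--Mazur game and produces one point of $\sigma_c(T)$. We identify both sets exactly and remove the assumption that the space is a Hilbert space.

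Notation is fixed in Section~\ref{SecDef}. Most of the work is done in Section~\ref{SecPert}, where we prove the following perturbation theorem. Its point is that one perturbation serves all $\lambda$ at once.

\begin{Theorem}\label{IntroPert}
Let $X$ be a Banach space, $T\in\B(X)$, $y\in X$ and $\epsilon>0$. There is a finite rank operator $C$ with $\|C\|<\epsilon$ such that
\[
\dist(y,\im(T+C-\lambda))<\epsilon
\]
for every $\lambda\in\CC$ for which $T-\lambda$ is not upper semi-Fredholm.
\end{Theorem}

The continuous spectrum never meets the semi-Fredholm domain $\rho_{sF}(T)$. Our main result, proved in Section~\ref{SecCont}, says that it is typically as large as this restriction allows.

\begin{Theorem}\label{IntroCont}
Let $X$ be a separable infinite dimensional Banach space. Then
\[
\{T\in\B(X);\ \sigma_c(T)=\CC\setminus\rho_{sF}(T)\}
\]
is co-meager. In particular, the continuous spectrum of a typical operator is compact, non-empty and contains the boundary of the essential spectrum.
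\end{Theorem}

Example~\ref{ExNonsep} shows that separability cannot be omitted.

In Section~\ref{SecPoint} we turn to eigenvalues. Write $\rho_{sF}^{+}(T)$ and $\rho_{sF}^{-}(T)$ for the parts of $\rho_{sF}(T)$ with positive and negative index, and $\sigma_0(T)$ for the set of isolated eigenvalues of finite algebraic multiplicity.

\begin{Theorem}\label{IntroPoint}
Let $X$ be a separable infinite dimensional Banach space. A typical $T\in\B(X)$ satisfies
\[
\sigma_p(T)=\rho_{sF}^+(T)\cup\sigma_0(T),\qquad \sigma_p(T^*)=\rho_{sF}^-(T)\cup\sigma_0(T).
\]
Moreover, $\sigma_0(T)$ is an infinite set of algebraically simple eigenvalues, and its closure is $\partial\sigma(T)$.
\end{Theorem}

Both theorems are proved in every closed set of operators that is invariant under finite rank perturbations. Thus every operator on $X$ acquires all these properties after a compact perturbation of arbitrarily small norm.

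On Hilbert space, the removal of eigenvalues by small compact perturbations goes back to Apostol \cite{Ap} and to Herrero, Taylor and Wang \cite{HTW}. These are the closest precursors of Theorem~\ref{IntroPert}, and they rest on the approximation theory of Hilbert space operators. For general Banach spaces, Bra\v{c}i\v{c} and Kandi\'c \cite{BK} recently showed that a typical spectrum has infinitely many components, building on a perturbation result of Herrero and Salinas \cite{HS}. Our proof that $\sigma_0(T)$ is dense in $\partial\sigma(T)$ is an argument of the same kind.

In the last section we return to Hilbert space and combine Theorem~\ref{IntroCont} with known approximation results.

\begin{Theorem}\label{IntroHilbert}
Let $H$ be a separable infinite dimensional Hilbert space. For a typical $T\in\B(H)$, every non-empty relatively open subset of $\sigma_c(T)$ has Hausdorff dimension one.
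\end{Theorem}

Scherer also proved that the operators with empty continuous spectrum are dense in $\B(H)$. We do not know whether this holds on every separable Banach space.

\section{Definitions}\label{SecDef}

All Banach spaces are complex. We abbreviate $T-\lambda\, id_X$ to $T-\lambda$, write $\im(T)$ for the image of $T$ and $T^*$ for its Banach space adjoint. The operator $y\otimes f$ is given by $x\mapsto f(x)y$. The \textit{continuous spectrum} is
\[
\sigma_c(T)=\sigma(T)\setminus(\sigma_p(T)\cup\sigma_p(T^*)).
\]
It consists of those $\lambda$ for which $T-\lambda$ is injective and has dense image, but is not invertible.

An operator is \textit{upper semi-Fredholm} if it has closed image and finite dimensional kernel, and \textit{lower semi-Fredholm} if its image has finite codimension (the image is then closed). These classes are denoted by $\Phi_+$ and $\Phi_-$. Their union consists of the \textit{semi-Fredholm} operators and their intersection of the \textit{Fredholm} operators. The \textit{index} of a semi-Fredholm operator is $\ind(A)=\dim\ker(A)-\operatorname{codim}\im(A)$. We put
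\[
\rho_{sF}(T)=\{\lambda;\ T-\lambda\in\Phi_+\cup\Phi_-\},\qquad
\sigma_e(T)=\{\lambda;\ T-\lambda\notin\Phi_+\cap\Phi_-\}.
\]
The set $\sigma_0(T)$ consists of the isolated points of $\sigma(T)$ outside $\sigma_e(T)$. Equivalently, these are the isolated points whose Riesz projection has finite rank. Such a point is \textit{simple} if the rank is one. The next lemma collects standard facts, for which we refer to \cite[Sections 16--19]{Mu}.

\begin{Lemma}\label{Fredholm}
\begin{enumerate}[(i)]
\item The sets $\Phi_+$ and $\Phi_-$ are open and invariant under compact perturbations, and the index is locally constant on their union.
\item $A\in\Phi_+$ if and only if $A$ is bounded below on some closed subspace of finite codimension. Moreover, $A\in\Phi_-$ if and only if $A^*\in\Phi_+$.
\item If $\dim(X)=\infty$, then $\emptyset\neq\partial\sigma_e(T)\subset\CC\setminus\rho_{sF}(T)$.
\end{enumerate}
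\end{Lemma}

We call a non-empty closed set $\M\subset\B(X)$ \textit{stable} if $T+C\in\M$ whenever $T\in\M$ and $C$ has finite rank. The main examples are $\B(X)$ and the set of all compact perturbations of a fixed operator.

Let $Z\subset\CC$ be finite and non-empty, and let $(e_z)_{z\in Z}$ be the standard basis of $E=\CC^Z$. By a \textit{lattice norm} on $E$ we mean a norm such that $\|e_z\|=1$ for all $z$, and $\|c\|\le\|c'\|$ whenever $|c_z|\le|c'_z|$ for all $z$. We write $b_z=b(e_z)$ for $b\in E^*$. In these coordinates the dual norm is again a lattice norm. The letter $D$ always denotes the operator on $E$ given by
\[
De_z=ze_z.
\]
We need a finite dimensional case of Lozanovskii's factorization theorem \cite{Lo}, and recall the usual proof.

\begin{Lemma}\label{Loz}
Let $E$ carry a lattice norm, let $\emptyset\ne W\subset Z$ and $0<m\le 1/|W|$. There are $a\in E$ and $b\in E^*$ with non-negative coordinates and of norm at most one such that $a_zb_z=m$ for all $z\in W$.
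\end{Lemma}

\begin{Proof}
Let $a$ maximize $\prod_{z\in W}a_z$ among the non-negative vectors of the unit ball. If $\|c\|\le1$, the right derivative of $\sum_{z\in W}\log((1-t)a_z+t|c_z|)$ at $t=0$ is non-positive. This means that $\sum_{z\in W}|c_z|/a_z\le|W|$. Hence we can take $b_z=m/a_z$ on $W$ and $b_z=0$ elsewhere.
\end{Proof}

\section{Perturbations of finite rank}\label{SecPert}

This section contains the proof of Theorem~\ref{IntroPert} and of its dual version. The space $X$ need not be separable.

We will choose a $\delta$-net $Z$ in the set of relevant $\lambda$ and define $C$ on a span of approximate eigenvectors for the points of $Z$. The difficulty is to extend $C$ to $X$. The span can have dimension of order $\delta^{-2}$, so the general bound for a projection onto it is of order $\delta^{-1}$, and this cancels the smallness of a perturbation of size $\delta$. We therefore use only operators that can be extended coordinatewise by the Hahn--Banach theorem. The divergence of $\int|z|^{-2}$ in the plane will show that there are enough of them.

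The first lemma models the approximate eigenvectors by a lattice norm. It adapts the device of Brunel and Sucheston \cite{BS} of obtaining unconditionality by passing to differences.

\begin{Lemma}\label{Model}
Let $T\in\B(X)$ and let $Z\ne\emptyset$ be a finite set with $T-z\notin\Phi_+$ for all $z\in Z$. There is a lattice norm on $E=\CC^Z$ with the following property. For every finite dimensional subspace $F\subset X$ and every $\tau>0$ there is a linear map $J:E\to X$ such that
\begin{enumerate}[(i)]
\item $\|J\|\le2$ and $\|TJ-JD\|\le\tau$,
\item $\|c\|\le16\|x+Jc\|$ for all $x\in F$ and $c\in E$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
For $z\in Z$ choose unit vectors $u_{z,n}$, $n\ge1$, with
\[
\|(T-z)u_{z,n}\|<1/n,\qquad\|u_{z,m}-u_{z,n}\|\ge1\quad(m\ne n).
\]
This is possible by Lemma~\ref{Fredholm}(ii): take $u_{z,n}$ in the common kernel of norming functionals of $u_{z,1},\dots,u_{z,n-1}$. All limits below are taken along a fixed free ultrafilter on $\mathbb N$. Put $d_z=\lim_m\lim_n\|u_{z,m}-u_{z,n}\|\in[1,2]$. For $\nu=(m_z,n_z)_{z\in Z}$ define
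\[
J_\nu e_z=(u_{z,m_z}-u_{z,n_z})/d_z.
\]
Order $Z$, and let $\lim_\nu$ be the iterated limit formed by the pairs $\lim_{m_z}\lim_{n_z}$ in this order. Then
\[
p(x,c)=\lim_\nu\|x+J_\nu c\|
\]
is a seminorm on $X\oplus E$ with $p(x,0)=\|x\|$ and $p(0,e_z)=1$.

Suppose that $c'$ arises from $c$ by replacing one coordinate $c_z$ by zero. We claim that
\begin{equation}\label{Suppress}
p(x,c')\le p(x,c).
\end{equation}
Replace the pair $\lim_{m_z}\lim_{n_z}$ by $\lim_{i_0}\cdots\lim_{i_r}$ and consider
\[
v_j=x+J_\nu c'+c_z(u_{z,i_{j-1}}-u_{z,i_j})/d_z,\qquad j=1,\dots,r.
\]
Limits in variables that do not occur can be dropped, so each $\|v_j\|$ has iterated limit $p(x,c)$. The mean of $v_1,\dots,v_r$ differs from $x+J_\nu c'$ by a vector of norm at most $2|c_z|/r$. Thus $p(x,c')\le p(x,c)+2|c_z|/r$ for every $r$, which proves \eqref{Suppress}.

Define $\|c\|=\max\{p(0,(\theta_zc_z)_z);\ |\theta_z|\le1\}$. This is a lattice norm. By \eqref{Suppress} and convexity, multipliers $\theta\in[0,1]^Z$ do not increase $p(0,c)$. Splitting a complex multiplier into four such multipliers gives $\|c\|\le4p(0,c)$. Also \eqref{Suppress} implies $\|x\|\le p(x,c)$, and hence $p(0,c)\le2p(x,c)$. Altogether,
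\[
\|x\|\le p(x,c),\qquad p(0,c)\le\|c\|\le8p(x,c).
\]
In particular, $p$ is a norm.

Now let $F$ and $\tau$ be given. The iterated limit $\lim_\nu$ is a limit along an ultrafilter on the set of all $\nu$. The functions $(x,c)\mapsto\|x+J_\nu c\|$ have a common Lipschitz constant, so they converge to $p$ uniformly on the compact $p$-unit sphere of $F\oplus E$. Moreover, $\lim_\nu\|TJ_\nu-J_\nu D\|=0$. Hence some $\nu$ satisfies $\|TJ_\nu-J_\nu D\|\le\tau$ and
\[
\tfrac12p(x,c)\le\|x+J_\nu c\|\le2p(x,c)\qquad(x\in F,\ c\in E).
\]
Take $J=J_\nu$.
\end{Proof}

For the next two lemmas, fix an integer $R\ge16$ and put
\begin{equation}\label{Delta}
L=4R^4,\qquad\delta=2^{-L}.
\end{equation}
Let $Z\neq\emptyset$ be a subset of $\{z;\ |z|\le1/4\}$ that is \textit{$\delta$-separated}, meaning that distinct points have distance at least $\delta$. The open discs of radius $\delta/2$ around its points are disjoint and lie in a disc of radius $1/2$. Therefore $|Z|\le\delta^{-2}$.

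\begin{Lemma}\label{Energy}
If $W\subset Z$ and
\[
\delta^2\sum_{z\in W\setminus\{w\}}|w-z|^{-2}\le R^3\qquad\text{for all }w\in W,
\]
then $R\delta^2|W|\le1$.
\end{Lemma}

\begin{Proof}
Let $n=|W|>0$. Partition a unit square containing $W$ into $4^k$ squares of side $2^{-k}$. Let $N_k$ be the number of ordered pairs of distinct points of $W$ that lie in the same small square. By the Cauchy--Schwarz inequality, $N_k\ge4^{-k}n^2-n$.

A pair $(w,z)$ is counted in $N_k$ only if $4^k\le2|w-z|^{-2}$, and the sum of these numbers $4^k$ is at most $3|w-z|^{-2}$. Consequently,
\[
Ln^2-4^Ln\le\sum_{k=0}^{L-1}4^kN_k\le3nR^3\delta^{-2}.
\]
Since $4^L=\delta^{-2}$, we obtain $n\delta^2\le4R^3/L=1/R$.
\end{Proof}

Let $E=\CC^Z$ carry a lattice norm. We call an operator $A$ on $E$ \textit{admissible} if
\begin{equation}\label{Admissible}
Ac=\sum_{z\in Z}a_z\,\varphi_z(c)\,e_z
\end{equation}
for a vector $a\in E$ and functionals $\varphi_z\in E^*$, all of norm at most one. Admissible operators are contractions, and $\diag(a)$ is admissible whenever $\|a\|\le1$. A \textit{chain of length $k$} is a tuple $(\phi,A_1,\dots,A_{k-1})$, where $\phi\in E^*$, $\|\phi\|\le1$ and the $A_i$ are admissible.

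The following lemma is the key step. It is essential that $\delta$ does not depend on the lattice norm.

\begin{Lemma}\label{Chains}
There are four chains, of lengths $1,3,2,2$, with the following property. If $\dist(\lambda,Z)\le\delta$, then for one of these chains $(\phi,A_1,\dots,A_{k-1})$ there are $c_1,\dots,c_k\in E$ of norm at most $\delta^{-2}$ such that
\begin{equation}\label{ChainEq}
\phi(c_1)=1,\qquad A_ic_{i+1}=(\lambda-D)c_i\quad(i<k),\qquad\|(\lambda-D)c_k\|\le 8/R.
\end{equation}
\end{Lemma}

\begin{Proof}
By Lemma~\ref{Loz}, choose $a$ and $b$ with $a_zb_z=\delta^2$ for all $z\in Z$. For $z\in Z$ define $\psi_z\in E^*$ by
\[
\psi_z(e_z)=0,\qquad\psi_z(e_w)=\frac{b_w}{\bar w-\bar z}\quad(w\ne z).
\]
Put
\begin{gather*}
G=\{z\in Z;\ \|\psi_z\|\le R\},\qquad
\Lambda(w)=\delta^2\sum_{z\in G\setminus\{w\}}|w-z|^{-2},\\
W=\{w\in G;\ \Lambda(w)<R^3\}.
\end{gather*}
Lemma~\ref{Energy} applies to $W$. So Lemma~\ref{Loz} gives $a'$ and $b'$ with $a'_zb'_z=R\delta^2$ for $z\in W$. If $W=\emptyset$, let $a'=0$ and $b'=0$. The operator
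\[
Ac=\frac1R\sum_{z\in G}a_z\psi_z(c)e_z
\]
is admissible by the definition of $G$. Our four chains are
\[
(b),\qquad(b,\diag(a),\diag(a)),\qquad(b,A),\qquad(b',\diag(a')).
\]

Given $\lambda$, let $w$ be a point of $Z$ nearest to $\lambda$ and put $t=\lambda-w$. Then $|t|\le\delta$. For $z\in Z\setminus\{w\}$ we have
\begin{equation}\label{Nearest}
\tfrac{\delta}{2}\le\tfrac12|w-z|\le|\lambda-z|\le2|w-z|.
\end{equation}
Expanding $|(\lambda-z)-(w-z)|^2\le|\lambda-z|^2$ shows that $(\lambda-z)(\bar w-\bar z)$ has real part at least $|w-z|^2/2$. Hence
\begin{equation}\label{Positive}
\operatorname{Re}\frac1{(\lambda-z)(\bar w-\bar z)}\ge\frac1{2|\lambda-z|^2}\ge\frac1{8|w-z|^2}.
\end{equation}
At least one of the following cases occurs. In the $j$-th case we use the $j$-th chain.

\smallskip
\textit{Case 1: $w\notin G$.} Define $\chi\in E^*$ by $\chi(e_w)=0$ and $\chi(e_z)=b_z/(\lambda-z)$ for $z\ne w$. By \eqref{Nearest}, $\|\chi\|\ge\|\psi_w\|/2>R/2$. So there is $h\in E$ with $h_w=0$, $\chi(h)=1$ and $\|h\|\le2/R$. The vector
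\[
c_1=\sum_{z\ne w}\frac{h_z}{\lambda-z}e_z
\]
satisfies $b(c_1)=1$, $(\lambda-D)c_1=h$ and $\|c_1\|\le4/(R\delta)\le\delta^{-2}$.

\smallskip
\textit{Case 2: $b_w\le\delta/R$.} Here $a_w\ge R\delta$, so $|t|/a_w\le1/R$. Put
\[
c_i=\Big(\frac t{a_w}\Big)^{i-1}\frac{e_w}{b_w},\qquad i=1,2,3.
\]
The equations in \eqref{ChainEq} hold, and $\|c_i\|\le1/b_w=a_w\delta^{-2}\le\delta^{-2}$. Finally, $\|(\lambda-D)c_3\|=|t|^3/(a_w\delta^2)\le1/R$.

\smallskip
\textit{Case 3: $b_w>\delta/R$ and $\Lambda(w)\ge R^3$.} By \eqref{Positive}, the number
\[
S=\delta^2\sum_{z\in G\setminus\{w\}}\frac1{(\lambda-z)(\bar w-\bar z)}
\]
satisfies $|S|\ge R^3/8$. Put
\[
c_1=\frac1S\sum_{z\in G\setminus\{w\}}\frac{a_z}{(\lambda-z)(\bar w-\bar z)}e_z,\qquad c_2=\frac R{b_wS}e_w.
\]
Then $b(c_1)=1$ and $Ac_2=(\lambda-D)c_1$. We have $\|c_2\|\le8/(R\delta)$, and so $\|(\lambda-D)c_2\|\le8/R$. By \eqref{Nearest},
\[
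\|c_1\|\le\frac2\delta\|Ac_2\|\le\frac{16}{R\delta^2}\le\delta^{-2}.
\]

\textit{Case 4: $w\in W$.} Put $c_1=e_w/b'_w$ and $c_2=te_w/(R\delta^2)$. Since $a'_wb'_w=R\delta^2$, the equations in \eqref{ChainEq} hold and both vectors have norm at most $\delta^{-2}$. Moreover, $\|(\lambda-D)c_2\|=|t|^2/(R\delta^2)\le1/R$.
\end{Proof}

It remains to place the four chains on independent copies of $E$ inside $X$.

\medskip
\begin{Proof}[Proof of Theorem~\ref{IntroPert}]
After rescaling $T$, $y$ and $\epsilon$, we may assume that $\|T\|\le1/4$ and $\|y\|\le1$. We may also assume that $K=\{\lambda;\ T-\lambda\notin\Phi_+\}$ is non-empty. Put $\kappa=33^8$. Choose first $\gamma\in(0,1)$, then an integer $R\ge16$, and then, with $\delta$ as in \eqref{Delta}, a number $\tau>0$ such that
\[
12\kappa\gamma<\epsilon,\qquad\frac{16}{R\gamma^3}<\frac\epsilon2,\qquad\frac{3\tau}{\gamma^3\delta^2}<\frac\epsilon2.
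\]
Let $Z$ be a maximal $\delta$-separated subset of $K$. Equip $E=\CC^Z$ with the norm of Lemma~\ref{Model}, and take the four chains of Lemma~\ref{Chains}.

Use Lemma~\ref{Model} to choose successively $J^{(1)},\dots,J^{(8)}:E\to X$, where each time $F$ is the sum of the images of the preceding maps. Given $h_1,\dots,h_8\in E$, the partial sums $s_l=\sum_{j\le l}J^{(j)}h_j$ satisfy $\|h_l\|\le16\|s_l\|$, and hence $\|s_{l-1}\|\le33\|s_l\|$. It follows that
\[
\max_l\|h_l\|\le\kappa\Big\|\sum_{j=1}^8J^{(j)}h_j\Big\|.
\]
By the Hahn--Banach theorem, for each $l$ and each $\varphi\in E^*$ there is therefore $\tilde\varphi\in X^*$ with
\[
\|\tilde\varphi\|\le\kappa\|\varphi\|,\qquad\tilde\varphi J^{(l)}=\varphi,\qquad\tilde\varphi J^{(j)}=0\quad(j\ne l).
\]
We call $\tilde\varphi$ an extension of $\varphi$ along $J^{(l)}$. If $A$ is admissible, we extend each functional in \eqref{Admissible} in this way. As $E$ has a lattice norm, this yields $\tilde A:X\to E$ with $\|\tilde A\|\le\kappa$, $\tilde AJ^{(l)}=A$ and $\tilde AJ^{(j)}=0$ for $j\neq l$.

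The lengths of the chains add up to eight. Distribute the maps $J^{(l)}$ among the chains, so that a chain $(\phi,A_1,\dots,A_{k-1})$ receives $k$ of them, which we rename $J_1,\dots,J_k$. Extend $\phi$ along $J_1$ and $A_i$ along $J_{i+1}$, and form the finite rank operator
\[
\gamma\Big(y\otimes\tilde\phi+\sum_{i<k}J_i\tilde A_i\Big).
\]
It vanishes on the copies of $E$ that belong to the other chains. Let $C$ be the sum of these four operators. The chains contain four functionals and four admissible operators in total, so $\|C\|\le\gamma(4\kappa+8\kappa)<\epsilon$.

Let $\lambda\in K$. By maximality of $Z$ we have $\dist(\lambda,Z)\le\delta$. Take a chain and vectors $c_1,\dots,c_k$ as in Lemma~\ref{Chains}, and put $x=\sum_{i=1}^k\gamma^{-i}J_ic_i$. By \eqref{ChainEq},
\[
Cx=y+\sum_{i<k}\gamma^{-i}J_i(\lambda-D)c_i.
\]
Therefore
\[
(T+C-\lambda)x-y=-\gamma^{-k}J_k(\lambda-D)c_k+\sum_{i=1}^k\gamma^{-i}(TJ_i-J_iD)c_i.
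\]
Since $k\le3$, the right-hand side has norm at most $\gamma^{-3}(16/R+3\tau\delta^{-2})<\epsilon$.
\end{Proof}

\begin{Corollary}\label{Dual}
Let $T\in\B(X)$, $f\in X^*$ and $\epsilon>0$. There is a finite rank operator $C\in\B(X)$ with $\|C\|<\epsilon$ such that
\[
\dist(f,\im(T^*+C^*-\lambda))<\epsilon\qquad\text{whenever }T-\lambda\notin\Phi_-.
\]
\end{Corollary}

\begin{Proof}
The set $K=\{\lambda;\ T-\lambda\notin\Phi_-\}=\{\lambda;\ T^*-\lambda\notin\Phi_+\}$ is compact. Apply Theorem~\ref{IntroPert} to $T^*$, $f$ and $\epsilon/2$, and call the resulting operator $Q\in\B(X^*)$. By compactness there are $g_1,\dots,g_m\in X^*$ such that
\[
\min_j\|(T^*+Q-\lambda)g_j-f\|<\epsilon\qquad(\lambda\in K).
\]
The space $V=\im(Q^*)\subset X^{**}$ is finite dimensional. The principle of local reflexivity \cite{JRZ} provides $P:V\to X$ with $\|P\|\le2$ and $g_j(Pv)=v(g_j)$ for all $v\in V$ and all $j$. Then $C=PQ^*|_X$ has finite rank, $\|C\|<\epsilon$ and $C^*g_j=Qg_j$ for all $j$.
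\end{Proof}

\section{Maximal continuous spectrum}\label{SecCont}

We prove Theorem~\ref{IntroCont} in a stronger form, which treats kernels and images separately.

\begin{Theorem}\label{MainCont}
Let $X$ be separable and infinite dimensional, and let $\M\subset\B(X)$ be stable. A typical $T\in\M$ has the following properties:
\begin{enumerate}[(i)]
\item $T-\lambda$ has dense image whenever $T-\lambda\notin\Phi_+$,
\item $T-\lambda$ is injective whenever $T-\lambda\notin\Phi_-$,
\item $\sigma_c(T)=\CC\setminus\rho_{sF}(T)\supset\partial\sigma_e(T)\ne\emptyset$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
For $y\in X$, $f\in X^*$ and $\eta>0$, put
\begin{align*}
\mathcal U(y,\eta)&=\{T\in\M;\ \dist(y,\im(T-\lambda))<\eta\text{ whenever }T-\lambda\notin\Phi_+\},\\
\mathcal V(f,\eta)&=\{T\in\M;\ \dist(f,\im(T^*-\lambda))<\eta\text{ whenever }T-\lambda\notin\Phi_-\}.
\end{align*}
Finite rank perturbations do not affect membership in $\Phi_+$ or $\Phi_-$. Hence these sets are dense in $\M$ by Theorem~\ref{IntroPert} and Corollary~\ref{Dual}.

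They are also open. Suppose that $T_n\in\M\setminus\mathcal U(y,\eta)$ and $T_n\to T$. There are $\lambda_n$ with $T_n-\lambda_n\notin\Phi_+$ and $\|(T_n-\lambda_n)x-y\|\ge\eta$ for all $x\in X$. Since $|\lambda_n|\le\|T_n\|$, we may assume that $\lambda_n\to\lambda$. Both conditions pass to the limit, so $T\notin\mathcal U(y,\eta)$. The argument for $\mathcal V(f,\eta)$ is the same.

As $X$ is separable, there are a dense sequence $(y_j)$ in $X$ and a sequence $(f_j)$ in $X^*$ that separates the points of $X$. Let $T$ belong to the dense $G_\delta$-set
\[
\bigcap_{j,k\ge1}\mathcal U(y_j,1/k)\cap\mathcal V(f_j,1/k).
\]
Then (i) holds. If $T-\lambda\notin\Phi_-$, every $f_j$ lies in the closure of $\im(T^*-\lambda)$ and thus vanishes on $\ker(T-\lambda)$. This gives (ii).

By (i) and (ii), $\CC\setminus\rho_{sF}(T)\subset\sigma_c(T)$. The reverse inclusion holds for every operator, because semi-Fredholm operators have closed image. The rest of (iii) is Lemma~\ref{Fredholm}(iii).
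\end{Proof}

On a non-separable space, the equality in (iii) can fail on a whole ball.

\begin{Example}\label{ExNonsep}
Let $\Gamma$ be uncountable and $X=\ell^2(\Gamma)\oplus_1\ell^1$. Choose contractions $V,V'$ on $\ell^2(\Gamma)$ such that $VV'=id$ and $\ker(V)$ is non-separable, for instance the backward and forward shifts of multiplicity $|\Gamma|$. Let $T=(T_{ij})\in\B(X)$ satisfy $\|T-(V\oplus0)\|<1/2$, and let $\lambda\in\partial\sigma_e(T_{22})$.

Then $|\lambda|<1/2$, so $(T_{11}-\lambda)V'$ is invertible. Thus $\ker(T_{11}-\lambda)$, like $\ker(V)$, is a complement of $\im(V')$, and it is non-separable. The operator $T_{21}:\ell^2(\Gamma)\to\ell^1$ is compact by Schur's theorem, so its kernel has separable orthogonal complement. The two kernels therefore have infinite dimensional intersection, and $\dim\ker(T-\lambda)=\infty$.

If we replace $T_{21}$ by zero, the image of $T-\lambda$ has infinite codimension, because $T_{22}-\lambda\notin\Phi_-$. Since this perturbation is compact, $T-\lambda\notin\Phi_-$. Hence $\lambda$ belongs neither to $\rho_{sF}(T)$ nor to $\sigma_c(T)$.
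\end{Example}

\section{The point spectrum}\label{SecPoint}

Theorem~\ref{MainCont} decides which points of $\sigma_e(T)$ are eigenvalues of $T$ or $T^*$. We now treat the Fredholm points as well. The case $\M=\B(X)$ of the next result is Theorem~\ref{IntroPoint}.

\begin{Theorem}\label{MainPoint}
Let $X$ be separable and infinite dimensional, and let $\M\subset\B(X)$ be stable. A typical $T\in\M$ has the following properties:
\begin{enumerate}[(i)]
\item $\sigma_p(T)=\rho^+_{sF}(T)\cup\sigma_0(T)$ and $\sigma_p(T^*)=\rho^-_{sF}(T)\cup\sigma_0(T)$,
\item every point of $\sigma_0(T)$ is simple,
\item $\sigma_0(T)$ is infinite and its closure is $\partial\sigma(T)$.
\end{enumerate}
\end{Theorem}

We need two lemmas. Let $\mathcal G$ be the set of all $A\in\B(X)$ that are bounded below, or surjective, or have $0$ as a simple point of $\sigma_0(A)$. The first two conditions are open. By continuity of Riesz projections, an operator close to one of the third kind is invertible or again of the third kind. So $\mathcal G$ is open. The first lemma is a standard transversality argument.

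\begin{Lemma}\label{Sard}
Let $\Delta\subset\CC\setminus\sigma_e(T)$ be compact. There are finite rank operators $C$ of arbitrarily small norm such that $T+C-\lambda\in\mathcal G$ for all $\lambda\in\Delta$.
\end{Lemma}

\begin{Proof}
Let $A_0$ be Fredholm. Write operators as block matrices from $X=X_1\oplus\ker(A_0)$ to $X=\im(A_0)\oplus Y$, with closed complements $X_1$ and $Y$. For $A$ in an open neighborhood of $A_0$, the block $A_{11}$ is invertible and we can form the finite matrix
\[
s(A)=A_{22}-A_{21}A_{11}^{-1}A_{12}:\ker(A_0)\to Y.
\]
By block elimination, $A$ equals $A_{11}\oplus s(A)$ up to invertible factors that depend holomorphically on $A$. The operators $B$ whose only non-zero block is $B_{22}$ form a finite dimensional space of finite rank operators, and they satisfy $s(A+B)=s(A)+B_{22}$.

Cover $\{T-\lambda;\ \lambda\in\Delta\}$ by finitely many such neighborhoods, and let $V$ be the sum of the associated finite dimensional spaces. For each neighborhood, the map $(C,\lambda)\mapsto s(T+C-\lambda)$ is a holomorphic submersion from an open subset of $V\times\CC$ into a space of $p\times q$ matrices. The preimage $\Omega_r$ of the matrices of rank $r$ is therefore a complex submanifold of codimension $(p-r)(q-r)$. By Sard's theorem, almost every $C\in V$ is a regular value of all the finitely many projections $\Omega_r\to V$. Take such a $C$, so small that the neighborhoods still cover $\{T+C-\lambda;\ \lambda\in\Delta\}$.

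Let $\lambda\in\Delta$. If the Fredholm operator $T+C-\lambda$ is injective or surjective, it belongs to $\mathcal G$. Otherwise $(C,\lambda)$ lies in some $\Omega_r$ with $r<\min(p,q)$. As $C$ is a regular value, $\dim\Omega_r\ge\dim V$. This forces $p=q=r+1$ and $\dim\Omega_r=\dim V$. The differential of the projection at $(C,\lambda)$ is then bijective, so $(0,1)$ is not tangent to $\Omega_r$.

The tangent space to the $p\times p$ matrices of rank $p-1$ is the kernel of the differential of the determinant. Hence $\mu\mapsto\det s(T+C-\mu)$ has a simple zero at $\lambda$. It follows that $\lambda$ is a pole of order one of the resolvent of $T+C$. The image of the Riesz projection is then $\ker(T+C-\lambda)$, which has dimension $q-r=1$.
\end{Proof}

The second lemma creates isolated eigenvalues, in the spirit of \cite{HS} and \cite{BK}.

\begin{Lemma}\label{RankOne}
Let $U\subset\CC$ be an open set that meets $\partial\sigma(T)$. There are rank one operators $C$ of arbitrarily small norm such that $U\cap\sigma_0(T+C)\neq\emptyset$.
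\end{Lemma}

\begin{Proof}
Let $\epsilon>0$. The resolvent is unbounded on $U\setminus\sigma(T)$. So there are $\mu\in U\setminus\sigma(T)$ and a unit vector $u$ such that $x=(\mu-T)u$ has norm less than $\epsilon$. Slightly perturbing a norming functional of $u$ if necessary, we find $f\in X^*$ with $\|f\|<2$, $f(u)=1$ and $f((\mu-T)^{-1}u)\ne0$.

Put $C=x\otimes f$. For $\lambda\notin\sigma(T)$, the operator $T+C-\lambda$ is Fredholm, and it is invertible exactly when $g(\lambda)=1-f((\lambda-T)^{-1}x)$ is non-zero. Since $g(\mu)=0$ and $g'(\mu)=f((\mu-T)^{-1}u)\ne0$, we get $\mu\in\sigma_0(T+C)$.
\end{Proof}

We call a disc \textit{rational} if its radius and the coordinates of its center are rational.

\medskip
\begin{Proof}[Proof of Theorem~\ref{MainPoint}]
Let $\Delta$ be a closed rational disc. The operators $T\in\M$ with $\Delta\cap\sigma_e(T)=\emptyset$ form an open subset of $\M$. Those among them with $T-\lambda\notin\mathcal G$ for some $\lambda\in\Delta$ form a relatively closed subset, which has empty interior by Lemma~\ref{Sard}. It is therefore nowhere dense in $\M$. Consequently, a typical $T$ satisfies the conclusions of Theorem~\ref{MainCont} together with
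\[
T-\lambda\in\mathcal G\qquad\text{for all }\lambda\notin\sigma_e(T).
\]

Fix such a $T$. For $\lambda\in\sigma_0(T)$ the operator $T-\lambda$ is neither injective nor surjective, so (ii) holds. If $\lambda\in\sigma_p(T)$, then $T-\lambda\in\Phi_-$ by Theorem~\ref{MainCont}(ii). Either its index is $+\infty$, or it is Fredholm and belongs to $\mathcal G$. In the latter case $\lambda\in\sigma_0(T)$, or $T-\lambda$ is surjective and has positive index. Thus $\sigma_p(T)\subset\rho_{sF}^+(T)\cup\sigma_0(T)$. In the same way, Theorem~\ref{MainCont}(i) gives $\sigma_p(T^*)\subset\rho_{sF}^-(T)\cup\sigma_0(T)$. The reverse inclusions hold for every operator, and (i) follows.

For an open rational disc $U$, the set $\mathcal O_U=\{T\in\M;\ U\cap\sigma_0(T)\ne\emptyset\}$ is open by continuity of Riesz projections. Its boundary in $\M$ is nowhere dense, so a typical $T$ lies in none of these boundaries. If $U$ meets $\partial\sigma(T)$, then $T\in\overline{\mathcal O_U}$ by Lemma~\ref{RankOne}, and hence $T\in\mathcal O_U$. Thus $\sigma_0(T)$ is a dense subset of $\partial\sigma(T)$. If it were finite, we would have $\sigma(T)=\partial\sigma(T)=\sigma_0(T)$, contrary to $\sigma_e(T)\ne\emptyset$.
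\end{Proof}

\section{Size of the continuous spectrum on Hilbert space}\label{SecHilbert}

The size of $\CC\setminus\rho_{sF}(T)$ depends on the space. If every operator on $X$ is a scalar plus a compact operator, as on the complexification of the Argyros--Haydon space \cite{AH}, this set is always a single point. On Hilbert space it is typically much larger. For $n\in\mathbb Z\cup\{\pm\infty\}$, let $\rho^n_{sF}(T)$ be the part of $\rho_{sF}(T)$ on which the index is $n$. The following result contains Theorem~\ref{IntroHilbert}.

\begin{Theorem}\label{MainHilbert}
Let $H$ be a separable infinite dimensional Hilbert space. A typical $T\in\B(H)$ has the following properties:
\begin{enumerate}[(i)]
\item $\sigma_c(T)=\partial\rho_{sF}^n(T)$ for every $n\in\mathbb Z\cup\{\pm\infty\}$,
\item $U\cap\sigma_c(T)$ has Hausdorff dimension one for every open disc $U$ that meets $\sigma_c(T)$.
\end{enumerate}
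\end{Theorem}

Such lakes of Wada, that is, disjoint open sets with a common boundary, already appear in Herrero's study of the continuity of spectral functions \cite{He}. What we add is that the boundary is the continuous spectrum. We use two known facts.
\begin{enumerate}[(a)]
\item An operator on $H$ that is not semi-Fredholm is a norm limit of operators $S$ with closed image and $\dim\ker(S)=\dim\im(S)^\perp=\infty$; see \cite[Lemma 2.3]{Sch}.
\item The operators $T$ for which $\CC\setminus\rho_{sF}(T)$ is contained in a finite union of points and analytic Jordan curves are dense in $\B(H)$. Indeed, the simple models of Apostol and Morrel are dense and have this property \cite{AM}.
\end{enumerate}

\begin{Proof}[Proof of Theorem~\ref{MainHilbert}]
By Theorem~\ref{MainCont}, it suffices to prove the assertions for $K(T)=\CC\setminus\rho_{sF}(T)$ in place of $\sigma_c(T)$.

If $S$ is as in (a), adding a small multiple of a suitable partial isometry from $\ker(S)$ to $\im(S)^\perp$ produces a semi-Fredholm operator of any prescribed index. So if an open rational disc $U$ meets $K(T)$, then $T$ lies in the closure of each of the open sets $\{A;\ U\cap\rho^n_{sF}(A)\neq\emptyset\}$. A typical $T$ avoids the boundaries of these countably many sets, and therefore satisfies $K(T)\subset\partial\rho^n_{sF}(T)$ for all $n$. The reverse inclusion follows from Lemma~\ref{Fredholm}(i). This proves (i).

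For such a $T$, an open disc $U$ that meets $K(T)$ contains a disc in $\rho^0_{sF}(T)$ and a disc in $\rho^1_{sF}(T)$. Every segment joining these two discs meets $U\cap K(T)$. Hence some orthogonal projection of $U\cap K(T)$ contains an interval, and the dimension is at least one.

For $k\ge1$, consider the operators $T$ such that $K(T)$ can be covered by finitely many open discs whose radii satisfy $\sum_j r_j^{1+1/k}<1/k$. They form an open set by Lemma~\ref{Fredholm}(i) and compactness, and this set is dense by (b). If $T$ lies in all these sets, then $K(T)$ has Hausdorff dimension at most one.
\end{Proof}

\end{document}
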